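\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cauchy}{\mathbf{G}}
\newcommand{\dxy}{d_{XY}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Modulus of continuity of transition measure: a short proof]
{Modulus of continuity of Kerov transition measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerov's \emph{transition measure} encodes a continual Young diagram as a
probability measure on the real line. \'Sniady proved that a perturbation of
the diagram of size $\epsilon$ changes the cumulative distribution function of
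this measure by $O(\epsilon\log\frac1\epsilon)$, wherever the diagram is not too
steep and the measure has a bounded density. We give a short proof whose main
step is one integration by parts along a vertical half-line in the complex
plane. The proof also shows that the assumption on the steepness is superfluous,
and that the perturbation may be measured in the supremum norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continual diagrams}

If a Young diagram is drawn in the Russian convention, its boundary becomes the
graph of a zigzag function. Such functions, their rescalings and their limit
shapes are examples of \emph{continual diagrams}, that is, of $1$-Lipschitz
functions $\omega\colon\R\to\R_+$ such that $\omega(w)=|w|$ outside a bounded
interval. These two conditions imply that $\omega(w)\geq|w|$ everywhere.

\subsection{Transition measure of a continual diagram}

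The \emph{transition measure} $\mu_\omega$ of a continual diagram $\omega$ was
introduced by Kerov \cite{Kerov1993}, \cite[Chapter~4]{KerovBook}. It is the
unique compactly supported probability measure on $\R$ whose \emph{Cauchy
transform} is given for $\Im z>0$ by
\begin{equation}
\label{eq:kerov}
\cauchy_\omega(z):=\int_\R\frac{\dif\mu_\omega(t)}{z-t}
=\frac1z\exp\int_\R\frac{\omega(w)-|w|}{2\,(z-w)^2}\dif w.
\end{equation}
The exponent is usually written as
$-\int\frac{1}{z-w}\big(\frac{\omega(w)-|w|}{2}\big)'\dif w$; the two forms agree
by an integration by parts. Nothing about transition measures beyond this
definition is needed for the proof of the main result. The \emph{cumulative
function} of $\omega$ is
\[ K_\omega(u)=\mu_\omega\big((-\infty,u]\big)\qquad\text{for }u\in\R. \]

\subsection{The problem: how does $K_\omega$ depend on $\omega$?}

For diagrams supported in a fixed interval, Kerov showed that uniform
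convergence of diagrams is equivalent to weak convergence of their transition
measures. \'Sniady \cite{Sniady} asked for a quantitative version of this
continuity. The question comes from the study of Schensted row insertion
\cite{MarciniakSniady}, where one needs a rate of convergence for the cumulative
functions of large Young diagrams.

\subsection{The metric $\dxy$}

The answer in \cite{Sniady} uses the following metric. In the French
coordinates, the graph of $\omega$ is the set
\[ \Gamma_\omega=\big\{(x,y)\in\R_+^2:\ \omega(x-y)=x+y\big\}. \]
Its sections $\{y:(x,y)\in\Gamma_\omega\}$, for $x\geq0$, are closed and
non-empty. Let $d_Y(\Omega,\omega)$ be the supremum over $x\geq 0$ of the
Hausdorff distance between the sections of $\Gamma_\Omega$ and of
$\Gamma_\omega$ at $x$. Define $d_X$ by exchanging the roles of $x$ and $y$, and
put $\dxy=\max(d_X,d_Y)$.

\subsection{The main result}

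Our goal is a short proof of the main theorem of \cite{Sniady}.

\begin{theorem}[The main result, \'Sniady]
\label{theo:main}
Suppose that a continual diagram $\Omega$ and real numbers $a<a_0<b_0<b$ satisfy
the following conditions:
\begin{enumerate}[label=(\roman*)]
\item\label{ass:slope} on $[a,b]$ the function $\Omega$ is
$(1-\delta)$-Lipschitz for some $\delta>0$;
\item\label{ass:density} on $[a,b]$ the measure $\mu_\Omega$ is absolutely
continuous, with a bounded density.
\end{enumerate}
Then there is a constant $C>0$ such that
\[ \sup_{u\in[a_0,b_0]}\big|K_\omega(u)-K_\Omega(u)\big|
   \leq C\epsilon\log\frac1\epsilon \]
whenever $0<\epsilon<\frac12$ and $\omega$ is a continual diagram with
$\dxy(\Omega,\omega)\leq\epsilon$.
\end{theorem}

\subsection{The main result, pointwise version}

We obtain Theorem~\ref{theo:main} from an inequality which holds for every pair
of diagrams, at every point.

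\begin{theorem}[The pointwise version]
\label{theo:pointwise}
Let $\epsilon>0$ and let $\Omega,\omega$ be continual diagrams with
$\|\omega-\Omega\|_\infty\leq\epsilon$. Then for each $u\in\R$
\[ \big|K_\omega(u)-K_\Omega(u)\big|
   \leq 20\int_\R\frac{\epsilon}{\epsilon+|u-t|}\dif\mu_\Omega(t). \]
\end{theorem}

Assumption~\ref{ass:slope} will play no role, and the metric $\dxy$ will enter
only through the bound $\|\omega-\Omega\|_\infty\leq2\dxy(\Omega,\omega)$. Thus
Theorem~\ref{theo:main} remains true without \ref{ass:slope} and with the
supremum distance in place of $\dxy$.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{theo:main} known to us is the original
one \cite{Sniady}. It establishes a monotonicity property of $K_\omega$ by adding
and removing boxes, constructs an extremal shifted diagram, estimates its atoms
in the zigzag case by an optimization over the corners, and passes to general
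diagrams by approximation. We use none of these steps. They lead to one-sided
bounds \cite[Section~5]{Sniady} with a kernel similar to the one in
Theorem~\ref{theo:pointwise}, but displaced by an amount which depends on the
slope of $\Omega$; this is why \ref{ass:slope} is needed there. Our last step,
the integration of such a kernel against a bounded density, is essentially the
same as in \cite[Section~6]{Sniady}.

Two further ideas are borrowed. The first one is to recover a distribution
function from the values of the Cauchy transform away from the real axis. We use
an inequality of Pleijel \cite{Pleijel} (see also \cite{Sadov}), which was
applied to spectral measures of random matrices by Erd\H{o}s and Schr\"oder
\cite{ErdosSchroder}. The second one is to linearize \eqref{eq:kerov} around a
fixed diagram. Ivanov and Olshanski \cite{IvanovOlshanski} and Sodin
\cite{Sodin} used linearization to relate the fluctuations of diagrams and of
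transition measures, for polynomial and analytic test functions respectively.
What we add is an estimate of the linear term for the indicator function of a
half-line (Section~\ref{sec:linear}).

\subsection{Toy example: is the logarithm necessary?}

For the staircase diagrams discussed in \cite{Sniady} the true rate of
convergence has no logarithmic factor. In general this factor cannot be removed:
we will exhibit perturbations of the triangle diagram for which the bound in
Theorem~\ref{theo:main} is attained up to a constant.

\subsection{Content of the paper}

Section~\ref{sec:pleijel} recalls Pleijel's inequality, with a proof. In
Section~\ref{sec:pointwise} we prove Theorem~\ref{theo:pointwise}, and in
Section~\ref{sec:main} we deduce Theorem~\ref{theo:main}. The toy example, which
is not a part of the proof, is worked out in Section~\ref{sec:toy}.

\section{Cumulative function is an integral along a half-line}
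\label{sec:pleijel}

\begin{lemma}[Pleijel]
\label{lem:pleijel}
Let $\mu$ be a probability measure on $\R$ and let
$\cauchy(z)=\int\frac{\dif\mu(t)}{z-t}$. For each $u\in\R$ and $\eta>0$
\[ \left|\mu\big((-\infty,u]\big)-\frac12
   -\frac1\pi\int_\eta^\infty\Re\cauchy(u+iv)\dif v\right|
   \leq\eta\,\big|\cauchy(u+i\eta)\big|. \]
\end{lemma}

\begin{proof}
We claim that for each $s\in\R$
\begin{equation}
\label{eq:one-atom}
\left|\mathbf{1}_{s\geq0}-\frac12
-\frac1\pi\int_\eta^\infty\frac{s\dif v}{s^2+v^2}
-\frac1\pi\,\frac{\eta s}{s^2+\eta^2}\right|
\leq\frac12\,\frac{\eta^2}{s^2+\eta^2}.
\end{equation}
For $s=0$ this is an equality. For $s\neq0$ we have
$\int_0^\infty\frac{|s|\dif v}{s^2+v^2}=\frac\pi2$, so the left-hand side equals
\[ \frac1\pi\left|\int_0^\eta
   \Big(\frac{s}{s^2+v^2}-\frac{s}{s^2+\eta^2}\Big)\dif v\right|
   =\frac1\pi\int_0^\eta\frac{|s|}{s^2+v^2}\cdot
   \frac{\eta^2-v^2}{s^2+\eta^2}\dif v
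   \leq\frac12\,\frac{\eta^2}{s^2+\eta^2}. \]
Put $s=u-t$ in \eqref{eq:one-atom} and integrate with respect to $\dif\mu(t)$.
By Fubini's theorem, the left-hand side in the lemma is at most
$\frac\eta\pi|\Re\cauchy(u+i\eta)|+\frac\eta2|\Im\cauchy(u+i\eta)|
\leq\eta|\cauchy(u+i\eta)|$.
\end{proof}

\section{Proof of the pointwise version, Theorem~\ref{theo:pointwise}}
\label{sec:pointwise}

We fix $u\in\R$, set $\eta=2\epsilon$, and work on the half-line $z=u+iv$,
$v\geq\eta$. A prime denotes the derivative with respect to $v$.

\subsection{Linearization}

By \eqref{eq:kerov} we have $\cauchy_\omega(z)=G(v)\,e^{H(v)}$, where
\[ G(v)=\cauchy_\Omega(z),\qquad\qquad
   H(v)=\frac12\int_\R\frac{\omega(w)-\Omega(w)}{(z-w)^2}\dif w. \]
Since $\int_\R\frac{\dif w}{|z-w|^2}=\frac\pi v$,
\begin{equation}
\label{eq:H}
|H(v)|\leq\frac{\pi\epsilon}{2v}\leq\frac\eta v\leq1.
\end{equation}
In particular $|e^H|\leq e$ and $|e^H-1-H|\leq|H|^2\leq\eta^2/v^2$. Let
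$M=\sup_{v\geq\eta}|G(v)|$. We apply Lemma~\ref{lem:pleijel} to $\mu_\Omega$ and
to $\mu_\omega$, and subtract:
\begin{equation}
\label{eq:linearized}
\begin{split}
\left|K_\omega(u)-K_\Omega(u)-\frac1\pi\int_\eta^\infty\Re(GH)\dif v\right|
&\leq\eta M+e\eta M+\frac M\pi\int_\eta^\infty\frac{\eta^2}{v^2}\dif v\\
&=\Big(1+e+\frac1\pi\Big)\eta M.
\end{split}
\end{equation}

\subsection{The linear term}
\label{sec:linear}

The key observation is that $\Re H$ has a small primitive. Indeed,
$\Re\frac{1}{(z-w)^2}=\big(\frac{v}{|z-w|^2}\big)'$, hence
\[ \Re H=P',\qquad\text{where}\quad
   P(v)=\frac12\int_\R\big(\omega(w)-\Omega(w)\big)\frac{v\dif w}{|z-w|^2},
   \qquad |P|\leq\frac{\pi\epsilon}{2}\leq\eta. \]
To control $G$ we put
\[ Q(v)=\int_\R\frac{\dif\mu_\Omega(t)}{|z-t|^2},\qquad\qquad
   S=\int_\eta^\infty Q(v)\dif v. \]
From $G=\int\frac{\dif\mu_\Omega(t)}{z-t}$ we read off $|\Im G|=vQ$ and
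$|G'|\leq Q$. Since $G$ vanishes at infinity, the latter bound gives $M\leq S$.
Now
\[ \Re(GH)=P'\,\Re G-\Im G\,\Im H
   =(P\,\Re G)'-P\,\Re G'-\Im G\,\Im H. \]
Each of the last two terms is at most $\eta Q$ in absolute value (for the last
one we use \eqref{eq:H}), and $P\,\Re G$ vanishes at infinity. Therefore
\begin{equation}
\label{eq:linear}
\left|\int_\eta^\infty\Re(GH)\dif v\right|
\leq\big|P(\eta)\,G(\eta)\big|+2\eta S\leq3\eta S.
\end{equation}

\subsection{Conclusion}

By \eqref{eq:linearized}, \eqref{eq:linear} and $M\leq S$,
\[ \big|K_\omega(u)-K_\Omega(u)\big|\leq\Big(1+e+\frac4\pi\Big)\eta S
   \leq5\eta S=10\epsilon S. \]
Since $|z-t|^2\geq\frac12\big(v+|u-t|\big)^2$ and $\eta\geq\epsilon$,
\[ S\leq\int_\R\int_\epsilon^\infty
   \frac{2\dif v}{\big(v+|u-t|\big)^2}\dif\mu_\Omega(t)
   =2\int_\R\frac{\dif\mu_\Omega(t)}{\epsilon+|u-t|}. \]
This proves Theorem~\ref{theo:pointwise}. \qed

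\section{Proof of the main result, Theorem~\ref{theo:main}}
\label{sec:main}

Let $\dxy(\Omega,\omega)\leq\epsilon<\frac12$. Given $w\in\R$, take the point
$(x,y)\in\Gamma_\omega$ with $x-y=w$ and $x+y=\omega(w)$. There is a point
$(x,\tilde y)\in\Gamma_\Omega$ with $|y-\tilde y|\leq\epsilon$. Since
$\Omega(x-\tilde y)=x+\tilde y$ and $\Omega$ is $1$-Lipschitz,
\[ |\omega(w)-\Omega(w)|
   \leq|y-\tilde y|+\big|\Omega(x-\tilde y)-\Omega(x-y)\big|\leq2\epsilon. \]
Thus Theorem~\ref{theo:pointwise} applies with $2\epsilon$ in place of
$\epsilon$.

Let $r=\min(a_0-a,\,b-b_0)$ and let $\rho$ be an upper bound for the density in
\ref{ass:density}. For $u\in[a_0,b_0]$ we split the integral according to
whether $|u-t|\leq r$ or not, and get
\[ \big|K_\omega(u)-K_\Omega(u)\big|
   \leq40\epsilon\int_\R\frac{\dif\mu_\Omega(t)}{\epsilon+|u-t|}
   \leq40\epsilon\left[2\rho\log\Big(1+\frac r\epsilon\Big)+\frac1r\right]. \]
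As $\log(1+\frac r\epsilon)\leq\log(1+r)+\log\frac1\epsilon$ and
$\log\frac1\epsilon>\log2$, the right-hand side is at most
$C\epsilon\log\frac1\epsilon$, with $C$ depending only on $\rho$ and $r$. \qed

\section{Toy example: the logarithm cannot be removed}
\label{sec:toy}

\subsection{The diagrams}

Let $\Omega(w)=\max(|w|,1)$ be the triangle diagram. By \eqref{eq:kerov},
$\cauchy_\Omega(z)=(z^2-1)^{-1/2}$, so $\mu_\Omega$ is the arcsine law on
$[-1,1]$, and both assumptions of Theorem~\ref{theo:main} hold on
$[-\frac12,\frac12]$. For $0<\epsilon<\frac18$ let $\omega=\Omega+g$, where $g$
is odd, vanishes outside $[-1,1]$, and
\[ g(w)=\min\Big(\frac w2,\ \epsilon,\ \frac{1-w}{2}\Big)
   \qquad\text{for }0\leq w\leq1. \]
Then $\omega$ is a continual diagram and $\|\omega-\Omega\|_\infty=\epsilon$.

We also have $\dxy(\Omega,\omega)\leq\epsilon$. Indeed, the functions
$\Omega(w)+w$ and $\omega(w)+w$ vanish for $w\leq-1$ and strictly increase
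afterwards, the first one with slope at least $1$. The sections at $x=0$
therefore coincide. For $x>0$ they are single points $x-\tilde w$ and $x-w$,
where $\Omega(\tilde w)+\tilde w=\omega(w)+w=2x$, and this forces
$|w-\tilde w|\leq|g(w)|\leq\epsilon$. Thus $d_Y\leq\epsilon$, and $d_X$ is
treated symmetrically.

\subsection{The cumulative functions}

We use the notation of Section~\ref{sec:pointwise} with $u=0$. Here
$G(v)=-i/\sqrt{1+v^2}$, so $M\leq1$ and
\[ \Re(GH)=\frac{\Im H}{\sqrt{1+v^2}}
   =\frac{1}{\sqrt{1+v^2}}\int_0^1 g(w)\,\frac{2wv}{(w^2+v^2)^2}\dif w\geq0. \]
If $2\epsilon\leq v\leq\frac14$ then $g=\epsilon$ on $[v,2v]$. This interval
contributes $\frac{3\epsilon}{10v}$ to the integral, so
$\Re(GH)\geq\frac{\epsilon}{4v}$. Now \eqref{eq:linearized} gives
\[ K_\omega(0)-K_\Omega(0)
   \geq\frac{\epsilon}{4\pi}\log\frac{1}{8\epsilon}-9\epsilon. \]
Hence the order $\epsilon\log\frac1\epsilon$ in Theorem~\ref{theo:main} is
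optimal.

\end{document}
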